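\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the large deviations of the fractional Wishart process.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large deviations, at speed $n^2$, of the empirical spectral process of a fractional Wishart matrix with Hurst parameter $H\in(1/2,1)$. We prove that this single process contains every multi-matrix model: the free energy of an arbitrary model of interacting GOE matrices is, to any precision, a Laplace functional of its eigenvalues at finitely many times. It follows that the spectral process satisfies a large deviation principle if and only if the non-commutative law of independent GOE matrices does, and that its exponential rates cannot be computed by any algorithm. The main tool is that diagonal quadratic tilts of fractional Brownian motion approximate every Gaussian vector. This tool also shows that there is no fractional Wishart process of non-integer degree, even in dimension one.

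\noindent{\small\textbf{Key words and phrases:} Fractional Wishart matrix process, large deviations, multi-matrix models, free entropy, Gindikin set.}
\end{abstract}
\maketitle

\section{Introduction.}

This paper is concerned with the rare fluctuations of the spectrum of the fractional Wishart process. Let $H\in(0,1)$ and $p\ge n\ge1$, and let $(N(t),t\ge0)$ be the $p\times n$ matrix whose entries are independent centered Gaussian processes with covariance
\[
C(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).
\]
The fractional Wishart process of order $n$ and degree $p$ is $X=N^*N$. We write $\mu^{(n)}_t$ for the empirical measure of the eigenvalues of $X(t)/n$, and regard $\mu^{(n)}$ as a random element of $C(\R_+,\Pr(\R))$, with the topology of uniform convergence on compact intervals. In all asymptotic statements, $p=p(n)$ and $p/n\to c\in[1,\infty)$.

For $H=1/2$ the theory is complete at the level of large deviations. The eigenvalues form a diffusion, which makes sense for every real degree $p\geq n-1$ (Bru \cite{Bru}). Cabanal-Duvillard and Guionnet \cite{CG} used exponential martingales to obtain large deviation upper bounds for matrix Brownian motions. The full principle was proved by Guionnet and Zeitouni \cite{GZ} in the Hermitian case, and by Guionnet and Huang \cite{GH} for singular values. The rate function is an explicit action integral on paths of measures on the line.

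For $H\in(1/2,1)$, Pardo, P\'erez and P\'erez-Abreu \cite{PPP} derived a Skorokhod equation for the eigenvalues and proved that they do not collide, building on \cite{AN}. They also showed that $\mu^{(n)}$ converges to the fractional dilations of the free Poisson law. Limit theorems, Gaussian fluctuations and collisions have since been studied for many Gaussian matrix processes; see \cite{JPP,DJP,JN} and the survey \cite{SYY}. We know of no result on the large deviations of $\mu^{(n)}$ when $H\ne1/2$.

Our aim is to show that this problem changes its nature as soon as $H>1/2$. It becomes equivalent to the large deviation problem for an arbitrary number of non-commuting matrices. Call \emph{spectral functional} a map of the form
\[
\Psi(\mu)=\psi\big(\ip{\mu_{t_1}}{f_1},\dots,\ip{\mu_{t_l}}{f_l}\big),
\]
where $t_i>0$, the $f_i$ are Lipschitz with compact support, and $\psi$ is bounded and Lipschitz. Put
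\[
F_n(\Psi)=\frac1{n^2}\log\E\Big[e^{-n^2\Psi(\mu^{(n)})}\Big].
\]
On the other hand, let $S_1,\dots,S_m$ be independent $n\times n$ GOE matrices, with off-diagonal variance $1/n$. Let $u_j=(S_j+i)(S_j-i)^{-1}$, and let $\tau$ be the normalized trace. The \emph{non-commutative law} of these matrices is the family
\[
\bL^{(n)}=\big(\tau(w(u_1,\dots,u_m))\big)_{w\in\mathbb F_m},
\]
indexed by the free group. It lies in the compact space $\mathcal K_m=\{z\in\mathbb C:|z|\le1\}^{\mathbb F_m}$. The free energy of the multi-matrix model with continuous interaction $G:\mathcal K_m\to\R$ is
\[
\Gamma_n(G)=\frac1{n^2}\log\E\Big[e^{-n^2G(\bL^{(n)})}\Big].
\]

\begin{theorem}\label{main}
Let $H\in(1/2,1)$. For every $m\ge1$, every continuous $G:\mathcal K_m\to\R$ and every $\varepsilon>0$, there is a spectral functional $\Psi$, involving only integer times, such that
\[
\limsup_{n\to\infty}\big|F_n(\Psi)-\Gamma_n(G)\big|\le\varepsilon .
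\]
\end{theorem}

Whether $\bL^{(n)}$ satisfies a large deviation principle for $m\ge2$ is a central open question, in the real as well as in the complex case. It goes back to Voiculescu's definition of free entropy \cite{V}. Upper and lower bounds were given in \cite{CG,BCG}, and recent discussions can be found in \cite{J,GHR}. The microstates and non-microstates entropies are now known to differ \cite{OAI,J2}, but this does not settle the existence of the limit.

We call $\Psi$ \emph{rational} if its times are integers, the $f_i$ are piecewise linear with rational nodes and values, and $\psi$ is a polynomial with rational coefficients on the range of its arguments.

\begin{theorem}\label{cons}
Let $H\in(1/2,1)$.
\begin{itemize}
\item[(i)] The process $\mu^{(n)}$ satisfies a large deviation principle at speed $n^2$ in $C(\R_+,\Pr(\R))$ if and only if $\bL^{(n)}$ satisfies one in $\mathcal K_m$ for every $m$.
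\item[(ii)] Let $H$ and $c$ be rational. No algorithm, given a rational $\Psi$, returns a number within distance $1$ of the interval $[\liminf_nF_n(\Psi),\limsup_nF_n(\Psi)]$.
\end{itemize}
\end{theorem}

We do not decide whether the two principles in (i) hold. Part (ii) is unconditional. It shows that if $\mu^{(n)}$ has a rate function $I$, then $\inf(I+\Psi)$ is not computable, so no effective formula can play the role of those in \cite{GZ,GH}. For general multi-matrix models, uncomputability follows quickly from the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}. What is new is that it already occurs for the eigenvalues of one classical Gaussian process.

The method also settles the analogue of Bru's extension to real degrees. For real $p>0$, a fractional Wishart process of order $n$ and degree $p$ is a process $X$ of nonnegative definite $n\times n$ matrices such that
\begin{equation}\label{lap}
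\E\Big[\exp\Big(-\frac12\sum_{t\in T}\Tr(\Theta_tX(t))\Big)\Big]
=\det\big(I+(C_T\otimes I_n)\operatorname{diag}(\Theta_t)\big)^{-p/2}
\end{equation}
for all finite $T$ and all $\Theta_t\ge0$. Here $C_T=(C(s,t))_{s,t\in T}$. For integer $p$, the process $N^*N$ satisfies (\ref{lap}).

\begin{theorem}\label{gin}
Let $H\in(1/2,1)$ and $n\ge1$. A fractional Wishart process of order $n$ and degree $p>0$ exists if and only if $p$ is an integer.
\end{theorem}

It was known that the square of a fractional Brownian motion is infinitely divisible exactly when $H\le1/2$ \cite{EK}. For $H>1/2$ this excludes all sufficiently small degrees, whereas Theorem \ref{gin} excludes every non-integer one. Non-integer degrees were considered in \cite{YH} for a semimartingale approximation of the process.

The paper is organized as follows. In Section 2 we study the inverse of $C_T$. A potential that is linear in the eigenvalues adds a diagonal matrix to this inverse. We show that such potentials, followed by passing to a marginal, produce any quadratic coupling. The construction uses clusters of times with alternating signs, and is in the spirit of the perturbative gadgets of Hamiltonian complexity \cite{KKR}. Section 3 deduces Theorem \ref{gin}.

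In Section 4 we pass from quadratic couplings to arbitrary interactions, while keeping track of the entropy. We first tie auxiliary matrices to polynomials in the given ones. This is a positive temperature relative of the linearization used in \cite{CD}. Singular values see only symmetrized products, so we then recover ordered words by means of the stochastic trace estimator of \cite{Hu}. The proofs of Theorems \ref{main} and \ref{cons} close that section. From now on $H\in(1/2,1)$.

\section{The precision matrix of the fractional Brownian motion.}

\subsection{Schur complements and notation.}

For a finite set $T$ of positive integers, let $Q_T=C_T^{-1}$. Let $A$ be a symmetric matrix indexed by $T$, and let $T_0\subset T$ be such that the block of $A$ on $T\setminus T_0$ is positive definite. We denote by $A[T_0]$ the Schur complement, that is, the matrix of the quadratic form
\[
u\mapsto\min\{v^*Av:\ v=u\text{ on }T_0\}.
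\]
If $A[T_0]$ is positive definite, then so is $A$. In that case $A[T_0]$ is the precision matrix of the marginal on $T_0$ of a Gaussian vector with precision matrix $A$.

\begin{definition}
A real symmetric matrix is \emph{attainable} if, after relabelling the indices, it is a limit of matrices
\begin{equation}\label{att}
D\,(Q_T+\Lambda)[T_0]\,D,
\end{equation}
where $\Lambda$ is diagonal, $D$ is diagonal with positive entries, and the block of $Q_T+\Lambda$ on $T\setminus T_0$ is positive definite.
\end{definition}

The class of attainable matrices is closed. It is stable under adding a diagonal matrix and under $A\mapsto DAD$. It is stable under Schur complements, because two successive minimizations amount to one, and positive definiteness of a block is an open condition. Finally, it is stable under passing to a principal submatrix: take a Schur complement and let the other diagonal entries tend to $+\infty$.

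\begin{proposition}\label{univ}
Every real symmetric matrix is attainable.
\end{proposition}

We say that an exponent $s>0$ is attainable if, for all distinct reals $x_1,\dots,x_K$, the matrices with off-diagonal entries $|x_i-x_l|^{-s}$ are attainable.

\subsection{The coupling between distant times.}

\begin{lemma}\label{tail}
The exponent $2H+2$ is attainable.
\end{lemma}

\begin{proof}
Let $b$ be a two-sided fractional Brownian motion, and put $\alpha=2H+1\in(2,3)$. We use the spectral density of fractional Gaussian noise \cite[Section 7.2]{ST}. It shows that every finitely supported sequence $a$ with $\sum_ja_j=0$ satisfies
\[
\operatorname{Var}\Big(\sum_ja_jb(j)\Big)=\frac1{2\pi}\int_{-\pi}^\pi|\hat a|^2f\,d\theta,
\qquad f(\theta)=c_H\sum_{k\in\mathbb Z}|\theta+2\pi k|^{-\alpha},
\]
where $\hat a(\theta)=\sum_j a_je^{ij\theta}$ and $c_H>0$.

Let $u$ be finitely supported on $\mathbb Z$, let $u^L$ be its translate by $L$, and let $T=\{1,\dots,2L\}$. Since $b(0)=0$, for large $L$ we have
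\[
(u^L)^*Q_Tu^L=\sup_a\frac1{2\pi}\int_{-\pi}^\pi\big(2\operatorname{Re}(\hat a\,\overline{\hat u})-|\hat a|^2f\big)d\theta,
\]
where $a$ ranges over the zero-sum sequences supported in $[-L,L]$. The function $|1-e^{i\theta}|^2f$ is integrable, so trigonometric polynomials vanishing at $0$ are dense in $L^2(f\,d\theta)$. As $L\to\infty$, the supremum therefore tends to $(2\pi)^{-1}\int|\hat u|^2/f$, as in Kolmogorov's interpolation formula. Thus every finite principal submatrix of $(q(j-l))_{j,l\in\mathbb Z}$ is attainable, where $q(j)$ are the Fourier coefficients of $1/f$.

Near $0$ we have $c_H/f=|\theta|^\alpha/(1+|\theta|^\alpha g(\theta))$ with $g$ smooth. Since $2\alpha>4$ and $\alpha+2>4$, the function $c_H/f-|2\sin(\theta/2)|^\alpha$ is $C^4$ on the circle. Its Fourier coefficients are $O(j^{-4})=o(j^{-\alpha-1})$. Those of $|2\sin(\theta/2)|^\alpha$ are
\[
\frac{(-1)^j\,\Gamma(\alpha+1)}{\Gamma(\frac\alpha2-j+1)\Gamma(\frac\alpha2+j+1)}
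\sim-\frac{\Gamma(\alpha+1)\cos(\pi H)}{\pi}\,j^{-\alpha-1},\qquad j\to\infty.
\]
Since $H>1/2$, we obtain $q(j)\sim c'|j|^{-2H-2}$ with $c'>0$. Now take the indices $\lfloor Lx_i\rfloor$, remove the diagonal, multiply by $L^{2H+2}/c'$, and let $L\to\infty$.
\end{proof}

\subsection{Clusters of times.}

Let $a_j=(-1)^j\binom rj$ for $0\le j\le r$. We call the pair $(r,s)$ \emph{stable} if the quadratic form
\begin{equation}\label{stab}
-\sum_{0\le j<l\le r}\frac{a_ja_l}{(l-j)^s}\,(w_j-w_l)^2
\end{equation}
is positive for every non-constant $w$. The terms with $l=j+1$ have positive coefficients, and the others vanish as $s\to\infty$. Hence, for fixed $r$, the pair $(r,s)$ is stable for all large $s$. Moreover, $(2,s)$ is stable for every $s>0$, because the form then equals
\[
2(w_0-w_1)^2+2(w_1-w_2)^2-2^{-s}(w_0-w_2)^2\ \ge\ 2(1-2^{-s})\big((w_0-w_1)^2+(w_1-w_2)^2\big).
\]

\begin{lemma}\label{cluster}
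Let $s$ be attainable and let $(r,s)$ be stable. Let $x_1,\dots,x_K$ be distinct, and let $q_1,\dots,q_K$ be monic real polynomials of degree $r$. Then the matrix $J$ with zero diagonal and
\[
J_{il}=q_i(\partial_x)\,q_l(\partial_y)\,|x-y|^{-s}\Big|_{(x,y)=(x_i,x_l)},\qquad i\neq l,
\]
is attainable.
\end{lemma}

\begin{proof}
For small $\eta>0$ put $\nabla_\eta\varphi=(\varphi(\cdot+\eta)-\varphi)/\eta$. Define coefficients $a^i_j$ by
\[
\sum_{j=0}^ra_j^i\,\varphi(x+j\eta)=(-\eta)^rq_i(\nabla_\eta)\varphi(x).
\]
Then $a_j^i\to a_j$ as $\eta\to0$. The $i$th cluster is the set $\{x_i+j\eta:0\le j\le r\}$, and we view $a^i$ as a vector supported on it.

Let $A$ be the matrix indexed by the union of the clusters, with off-diagonal entries $|x-y|^{-s}$, and with its diagonal chosen so that the block of the $i$th cluster annihilates $a^i$. It is attainable. At the vector $(a^i_jw_j)_j$, the quadratic form of that block equals $\eta^{-s}$ times (\ref{stab}), with $a^i$ in place of $a$. The entries between different clusters are bounded. By stability, there is thus $c_0>0$ such that, for small $\eta$,
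\[
v^*Av\ge c_0\,\eta^{-s}|v|^2\qquad\text{whenever $v$ vanishes at }x_1,\dots,x_K .
\]
Write an arbitrary vector as $u=\sum_i\xi_ia^i+v$ with such a $v$, so that $u(x_i)=a_0^i\xi_i$. The kernel is smooth between different clusters, and hence
\[
u^*Au=\eta^{2r}\sum_{i\ne l}(J_{il}+o(1))\xi_i\xi_l+O\big(\eta^r|\xi||v|\big)+v^*Av .
\]
Minimizing over $v$ changes the first term by $O(\eta^{2r+s}|\xi|^2)$. Therefore $\eta^{-2r}A[\{x_1,\dots,x_K\}]\to J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{univ}]
Apply Lemma \ref{cluster} with $r=2$ and $q_i(z)=z^2$. It shows that $s+4$ is attainable whenever $s$ is. By Lemma \ref{tail}, there are arbitrarily large attainable exponents.

Let $J$ be a symmetric $K\times K$ matrix, and fix an attainable $s$ such that $(K,s)$ is stable. We choose points $x_1<\dots<x_K$ and monic polynomials $q_i$ of degree $K$ one after another, starting from any $x_1,q_1$. Suppose they have been chosen for $i<l$, and put
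\[
g_i(y)=q_i(\partial_x)(y-x)^{-s}\big|_{x=x_i},\qquad y>x_i .
\]
The function $g_i$ is analytic on $(x_i,\infty)$ and unbounded near $x_i$. Hence $g_1,\dots,g_{l-1}$ are linearly independent on $(x_{l-1},\infty)$. Being analytic, they have a Wronskian that does not vanish identically. Choose $x_l>x_{l-1}$ where it is non-zero. We can then choose the coefficients of $1,z,\dots,z^{l-2}$ in $q_l$ so that $(q_l(\partial)g_i)(x_l)=J_{il}$ for all $i<l$. Lemma \ref{cluster} now shows that $J$ is attainable.
\end{proof}

\begin{remark}
For $H\le1/2$, the covariance $C$ is the Green function of a Markov process \cite{EK}. The off-diagonal entries of $Q_T$ are then nonpositive, and this persists in (\ref{att}). So Proposition \ref{univ} holds exactly when $H>1/2$. Our results leave the large deviations for $H<1/2$ open.
\end{remark}

\section{No Wishart process of non-integer degree.}

We use Gindikin's theorem in the following form \cite{Gi,PR}. If $p>0$ and $\det(I+\Theta)^{-p/2}$ is the Laplace transform of a random nonnegative definite $r\times r$ matrix, then $p$ is an integer or $p\ge r-1$. The last step below, that only integer degrees work for all covariances, is known; see \cite{Br}.

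\begin{proof}[Proof of Theorem \ref{gin}]
Suppose that a process of degree $p$ exists, and put $\xi_t=X_{11}(t)$. By (\ref{lap}),
\begin{equation}\label{lap2}
\E\Big[e^{-\frac12\sum_{t\in T}\Lambda_t\xi_t}\Big]=\Big(\frac{\det(Q_T+\Lambda)}{\det Q_T}\Big)^{-p/2}
\end{equation}
for diagonal $\Lambda\ge0$. The right side is analytic on the convex set $\{\Lambda:Q_T+\Lambda>0\}$. The Laplace transform of a positive measure on the line is singular at each finite endpoint of its interval of convergence. Applying this fact along segments, we see that (\ref{lap2}) holds on that whole set.

Fix such a $\Lambda$, tilt the law of $\xi$ by the exponential in (\ref{lap2}), keep the coordinates in $T_0$, and divide them by the squares of the entries of $D$. The resulting nonnegative vector $\zeta$ satisfies
\begin{equation}\label{lap3}
\E\Big[e^{-\frac12\sum_i\theta_i\zeta_i}\Big]=\det\big(I+\Sigma\operatorname{diag}(\theta)\big)^{-p/2},\qquad\theta\ge0,
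\end{equation}
where $\Sigma$ is the inverse of (\ref{att}). By Proposition \ref{univ} and the continuity theorem for Laplace transforms, a vector satisfying (\ref{lap3}) exists for every nonnegative definite $\Sigma$.

Take $r>p+1$, and choose $v_1,\dots,v_K\in\R^r$ such that the matrices $v_iv_i^*$ form a basis of the symmetric matrices. Let $\Sigma_{il}=v_i^*v_l$, and define a symmetric random matrix $W$ by $v_i^*Wv_i=\zeta_i$. Then (\ref{lap3}) reads
\[
\E\big[e^{-\frac12\Tr(\Theta W)}\big]=\det(I+\Theta)^{-p/2}
\]
for $\Theta=\sum_i\theta_iv_iv_i^*$ in an open cone. As before, the identity extends to all $\Theta$ with $I+\Theta>0$. Its right side is at most $1$ for all $\Theta\ge0$, which forces $W\ge0$ almost surely. Gindikin's theorem now implies that $p$ is an integer.
\end{proof}

\section{Large deviations for the fractional Wishart process.}

Let $\M$ be the space of real $p\times n$ matrices, with $\ip YZ=\tau(Y^*Z)$ and $|Y|^2=\ip YY$. We write $\|Y\|$ for the operator norm, $\B$ for its closed unit ball, and $\mu_Y$ for the empirical spectral measure of $Y^*Y$. The numbers $\tau((Y^*Y)^j)$ are called the \emph{moments} of $Y$.

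We denote by $dY$ the Lebesgue measure on $\M$ multiplied by $(n/2\pi)^{pn/2}$. For a positive definite $k\times k$ matrix $A$, let $\P_A$ be the law on $\M^k$ with density
\[
(\det A)^{pn/2}\exp\Big(-\frac{n^2}2\ip Y{AY}\Big),\qquad\ip Y{AY}=\sum_{i,j}A_{ij}\ip{Y_i}{Y_j}.
\]
Thus $(N(t)/\sqrt n)_{t\in T}$ has law $\P_{Q_T}$. All estimates below are meant for large $n$, with constants independent of $n$. We use three standard facts; see for instance \cite{AGZ}.
\begin{itemize}
\item[(F1)] With $R_0=2+\sqrt c$, we have $\P_1(\|Y\|\le R_0)\to1$. By scaling, for each $\rho>0$ there is $a$ such that $\P_A(\max_i\|Y_i\|\le\rho)\ge e^{-an^2}$.
\item[(F2)] For each $a$ there is $b$ such that $\P_A(\max_i|Y_i|^2>b)\le e^{-an^2}$. The same holds for GOE matrices.
\item[(F3)] Perturbing the underlying matrices by matrices of rank at most $\delta n$ changes a spectral functional, or a given coordinate of $\bL^{(n)}$, by $O(\delta)$.
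\end{itemize}

We call a real sequence $(z_n)$ \emph{spectral} if, for every $\varepsilon>0$, there is a spectral functional $\Psi$ with integer times such that $\limsup_n|z_n-F_n(\Psi)|\le\varepsilon$. This property is preserved under adding a convergent sequence, and under limits for the seminorm $\limsup_n|\cdot|$. We must prove that $\Gamma_n(G)$ is spectral. For a function $\cE$ on $\B^K$, put
\[
\cZ_n(\cE)=\frac1{n^2}\log\int_{\B^K}e^{-n^2\cE(Y)}\,dY .
\]

\subsection{Truncation.}

The next lemma adapts the argument of Belinschi and Bercovici \cite{BB} to coupled rectangular matrices.

\begin{lemma}\label{trunc}
Let $A$ be a positive definite $k\times k$ matrix, let $\rho_1,\dots,\rho_k,b>0$, and let $\theta,\delta\in(0,1]$. Put
\[
E=\big\{Y\in\M^k:\ \mu_{Y_i}((\rho_i,\infty))\le\delta\text{ and }|Y_i|^2\le b\text{ for all }i\big\}.
\]
There is a map $Y\mapsto Y'$, with $\operatorname{rank}(Y_i-Y_i')\le\delta n$ on $E$, such that for every measurable $f\ge0$,
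\[
\E_A\big[\one_E(Y)f(Y')\big]\le
\exp\Big(2kpn\,\delta\log\Big(1+\frac b{\delta\theta}\Big)+\kappa\delta n^2\Big)\,
\E_A\big[f(Y)\one_{\{\|Y_i\|^2\le\rho_i+\theta\ \forall i\}}\big].
\]
Here $\kappa$ depends only on $A$ and $\max_i\rho_i$, and $\kappa=0$ if $A$ is diagonal.
\end{lemma}

\begin{proof}
Define $g_i$ by $g_i(0)=0$ and $g_i'(\lambda)=(1+(\lambda-\rho_i)_+/\theta)^{-2}$. It is concave, increasing, and bounded by $\rho_i+\theta$. Obtain $Y_i'$ from $Y_i$ by keeping the singular vectors and replacing each squared singular value $\lambda_j$ by $g_i(\lambda_j)$. This map is injective, and it has the stated rank property.

In these coordinates, the Lebesgue measure has density proportional to $\prod_j\lambda_j^{(p-n-1)/2}\prod_{j<l}|\lambda_j-\lambda_l|$. By concavity, $g_i'(\lambda)\le g_i(\lambda)/\lambda\le1$, and the slope of $g_i$ between $\lambda_j$ and $\lambda_l$ is at least $g_i'(\lambda_j)g_i'(\lambda_l)$. So the Jacobian of $Y_i\mapsto Y_i'$ is at least $\prod_jg_i'(\lambda_j)^p$. On $E$, Jensen's inequality bounds this from below by $\exp(-2pn\,\delta\log(1+b/(\delta\theta)))$.

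It remains to compare the densities. Let $\Delta=Y-Y'$. The rank bound gives $|\ip{Y_i'}{\Delta_j}|\le\|Y_i'\|\sqrt\delta\,|\Delta_j|$ on $E$. Hence, for some $c_1,c_2>0$,
\[
\ip Y{AY}-\ip{Y'}{AY'}\ \ge\ \sum_j\big(c_1|\Delta_j|^2-c_2\sqrt\delta\,|\Delta_j|\big)\ \ge\ -2\kappa\delta .
\]
If $A$ is diagonal, the left side is nonnegative. A change of variables completes the proof.
\end{proof}

\subsection{Quadratic couplings.}

\begin{lemma}\label{quad}
Let $\cE(Y)=\frac12\ip Y{JY}+\phi(Y)$, where $J$ is any symmetric $K\times K$ matrix and $\phi$ is a polynomial in the moments of $Y_1,\dots,Y_K$. Then $\cZ_n(\cE)$ is spectral.
\end{lemma}

\begin{proof}
By moving a multiple of $\sum_i|Y_i|^2$ between the two terms, we may assume that $J>0$. On $\B^K$, a small change of $J$ produces a uniformly small change of $\cE$. By Proposition \ref{univ}, we may therefore assume that $J$ has the form (\ref{att}), with $T_0=\{t_1,\dots,t_K\}$ and $A=Q_T+\Lambda>0$.

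Let $(N_t)_{t\in T}$ have law $\P_A$. Then $Y_i=N_{t_i}/D_i$ defines a vector with law $\P_J$. Given $Y$, each other $N_t$ is a fixed linear combination of the $Y_i$ plus a Gaussian matrix independent of $Y$. By (F1), there are numbers $\rho_t$, $t\notin T_0$, such that for $Y\in\B^K$ all these matrices satisfy $\|N_t\|^2\le\rho_t$ with conditional probability at least $1/2$. Put $\rho_{t_i}=D_i^2$.

The density of $\P_A$ with respect to $\P_{Q_T}$ is
\[
\Big(\frac{\det A}{\det Q_T}\Big)^{pn/2}\exp\Big(-\frac{n^2}2\sum_{t\in T}\Lambda_t|N_t|^2\Big).
\]
On the set $\{\|N_t\|^2\le\rho_t\ \forall t\}$, the function $\phi(Y)+\frac12\sum_t\Lambda_t|N_t|^2$ coincides with a spectral functional $\Psi_0$. Thus $\cZ_n(\cE)$ differs by a convergent sequence from $\Phi_n(0)$, where
\[
\Phi_n(\theta)=\frac1{n^2}\log\E_{Q_T}\Big[\one_{\{\|N_t\|^2\le\rho_t+\theta\ \forall t\}}\,e^{-n^2\Psi_0}\Big].
\]

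We now remove the indicator. By (F1), $\Phi_n(0)$ is bounded below. Dilating all the matrices by $(1+\theta/\min_t\rho_t)^{1/2}$ shows that $\Phi_n(\theta)\le\Phi_n(0)+O(\theta)$. Given $\varepsilon>0$, fix $\theta\in(0,1]$ such that $\Phi_n(2\theta)\le\Phi_n(0)+\varepsilon$. Let $\chi_t$ be piecewise linear, with values in $[0,1]$ and compact support, equal to $1$ on $[0,\rho_t]$ and to $0$ on $[\rho_t+\theta,\infty)$. Set
\[
\Psi(\mu)=\Psi_0(\mu)+\beta\sum_{t\in T}\big(1-\ip{\mu_t}{\chi_t}\big),\qquad\beta>0.
\]
Clearly $F_n(\Psi)\ge\Phi_n(0)$.

For the converse, let $E$ be the set in Lemma \ref{trunc}, with $\rho_t+\theta$ in place of $\rho_i$. First choose $b$ so large that, by (F2), the event $\{\max_t|N_t|^2>b\}$ contributes at most $e^{n^2\Phi_n(0)}$ to $\E[e^{-n^2\Psi}]$. Next choose $\delta$ so small that, by Lemma \ref{trunc} and (F3), the contribution of $E$ is at most $e^{n^2(\Phi_n(2\theta)+\varepsilon)}$. On the rest of the space, $\Psi\ge\Psi_0+\beta\delta$. For large $\beta$, that part contributes at most $e^{n^2\Phi_n(0)}$. Hence $F_n(\Psi)\le\Phi_n(0)+3\varepsilon$.
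\end{proof}

\subsection{Auxiliary matrices.}

A \emph{triple polynomial} in $Y_1,\dots,Y_K$ is an expression obtained from these variables by finitely many real linear combinations and \emph{cubes} $Z\mapsto ZZ^*Z$. By polarization, the triple polynomials are closed under the operation
\[
[Z_1,Z_2,Z_3]=\sum_{\pi\in\mathfrak S_3}Z_{\pi(1)}Z_{\pi(2)}^*Z_{\pi(3)} .
\]
On sets bounded in operator norm, their moments and inner products are bounded, and Lipschitz for $|\cdot|$, uniformly in $n$.

\begin{lemma}\label{triple}
If $\cE$ is a continuous function of finitely many moments and inner products of triple polynomials, then $\cZ_n(\cE)$ is spectral.
\end{lemma}

\begin{proof}
Inner products are linear combinations of first moments. By Weierstrass' theorem, we may thus assume that $\cE$ is a polynomial in moments.

We begin with a general observation. Suppose that $\cE(Y)=\cE'(Y,y(Y))$, where $\|y(Y)\|\le1/2$ on $\B^K$, and where $\cE'$ is $\ell$-Lipschitz for $|\cdot|$ in its last variable on $\B^{K+1}$. Put
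\[
\cE_\beta(Y,Y')=\cE'(Y,Y')+\frac\beta2\,|Y'-y(Y)|^2 .
\]
We claim that, as $\beta\to\infty$ and uniformly in large $n$,
\begin{equation}\label{slave}
\cZ_n(\cE_\beta)+\frac p{2n}\log\beta=\cZ_n(\cE)+O(\beta^{-1/2}).
\end{equation}
Indeed, substitute $Y'=y+\beta^{-1/2}W$. The integral over $Y'$ becomes
\[
\beta^{-pn/2}\,\E_1\Big[\one_\B(y+\beta^{-1/2}W)\,e^{-n^2\cE'(Y,\,y+\beta^{-1/2}W)}\Big].
\]
For the lower bound, restrict to $\|W\|\le R_0$. For the upper bound, use $\ell|W|\le(\ell^2+|W|^2)/2$ and the identity $\E_1[e^{n^2|W|^2/(2\sqrt\beta)}]=(1-\beta^{-1/2})^{-pn/2}$. This proves (\ref{slave}). So $\cZ_n(\cE)$ is spectral as soon as $\cZ_n(\cE_\beta)$ is spectral for all large $\beta$.

Suppose first that $\cE$ is a quadratic form plus a polynomial in the moments of the variables and of $j$ further linear combinations of them. We argue by induction on $j$, for all $K$ at once. The case $j=0$ is Lemma \ref{quad}. For $j\ge1$, let $y$ be a small multiple of one of the linear combinations. Then $|Y'-y|^2$ is a quadratic form, and $\cE_\beta$ is of the same type with $j-1$ in place of $j$.

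For the general case, we use induction on the number of cubes taken in forming all the triple polynomials that occur in $\cE$. We have just treated the case of no cubes. The first cube to be taken is that of a linear combination $Z$ of the variables. Let $y=\kappa ZZ^*Z$ with $\kappa>0$ small, and obtain $\cE'$ by writing $Y'/\kappa$ for this cube. We have
\[
|Y'-y|^2=|Y'|^2-\frac\kappa2\,\frac{d}{dx}\Big|_{x=0}\tau\Big(\big((Z+xY')^*(Z+xY')\big)^2\Big)+\kappa^2\,\tau\big((Z^*Z)^3\big).
\]
The derivative at $0$ of a polynomial of degree four is a fixed linear combination of five of its values. Hence $|Y'-y|^2$ involves only moments of linear combinations of $Y$ and $Y'$, and $\cE_\beta$ requires one cube fewer than $\cE$.
\end{proof}

\subsection{Arbitrary multi-matrix models.}

\begin{proof}[Proof of Theorem \ref{main}]
By the Stone--Weierstrass theorem, we may assume that $G$ is a polynomial in the real and imaginary parts of finitely many coordinates. Fix $\varepsilon>0$. Let $V,Y_1,Y_2,\dots$ be independent with law $\P_1$, and let $V=U(V^*V)^{1/2}$ be the polar decomposition. Almost surely $U^*U=I$, and $U$ is independent of $V^*V$. The matrices
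\[
S_j=\frac{U^*Y_j+Y_j^*U}{\sqrt2},\qquad j\ge1,
\]
are independent GOE matrices, independent of $V$. We compute $\Gamma_n(G)$ with $S_1,\dots,S_m$. Each of the steps below changes the normalized logarithm of the expectation by at most $2\varepsilon$.

\smallskip
\emph{Step 1: a norm cutoff.} Given $V$, apply Lemma \ref{trunc} to $Y_1,\dots,Y_m$, with $A=I$, $\theta=1$, $\rho_i=\rho$ and $\delta=b/\rho$. By Markov's inequality, $E=\{\max_i|Y_i|^2\le b\}$. Choose $b$ by (F2) so that the complement of $E$ is negligible. Then take $\rho$ large. Since $\delta\log(1+\rho)\to0$, the lemma and (F3) allow us to insert the indicator of $\{\|Y_i\|\le R,\ i\le m\}$, for some $R\ge R_0$.

On this event the $S_i$ are bounded, so their Cayley transforms can be approximated uniformly by polynomials. We may thus replace $G$ by a polynomial $G_1$ in finitely many traces $\tau(S_w)$. Here $S_w=S_{i_1}\cdots S_{i_l}$ for a word $w=i_1\dots i_l$ in $\{1,\dots,m\}$.

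\smallskip
\emph{Step 2: from ordered words to symmetric products.} For a symmetric matrix $s$, put $M_is=S_is+sS_i$, and let $M_w=M_{i_1}\cdots M_{i_l}$. For $I\subset\{1,\dots,l\}$, let $w|I$ be the corresponding subword. Then
\[
M_ws=\sum_{I}S_{w|I}\;s\;S_{w|I^c}^* .
\]
If $s$ is a GOE matrix and $a$ is fixed, then $\E[sas]=\tau(a)I+a^*/n$. So, for $s$ independent of $S_1,\dots,S_m$, the conditional mean of $\tau(s\,M_ws)$ is $D_w+O(1/n)$, where
\[
D_w=\sum_I\tau(S_{w|I})\,\tau(S_{w|I^c})=2\tau(S_w)+\text{(products of traces of shorter words)}.
\]
By induction on the length, each $\tau(S_w)$ is a polynomial in the $D_{w'}$. On the event of Step 1 we can therefore write $G_1=G_2(D)$, where $D$ is a finite family of the $D_w$, and $G_2$ is bounded and Lipschitz.

We estimate $D_w$ by
\[
\widehat D_w=\frac1k\sum_{j=m+1}^{m+k}\tau(S_j\,M_wS_j).
\]
Given $V,Y_1,\dots,Y_m$, this is a quadratic form in $kn(n+1)/2$ independent standard Gaussian variables, whose matrix has norm $O(1/(kn^2))$. By Bernstein's inequality, the conditional probability that $|G_2(\widehat D)-G_2(D)|>\varepsilon$ is at most $e^{-c_3kn^2}$, where $c_3>0$ does not depend on $k$. Choose $k$ with $c_3k>2\sup|G_2|$. The exceptional event is then negligible. Also, $\|Y_j\|\le R$ for all $m<j\le m+k$ with probability tending to one. We may thus replace the expectation by
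\begin{equation}\label{step2}
\E\Big[\one_{\{\|Y_j\|\le R,\ j\le m+k\}}\,e^{-n^2G_2(\widehat D)}\Big].
\end{equation}

\smallskip
\emph{Step 3: symmetric products are triple polynomials.} Since $U^*U=I$, for symmetric matrices $a,a'$ we have
\[
\tfrac12[U,U,Y_j]-Y_j=\sqrt2\,US_j,\qquad[U,Ua,Ua']=3U(aa'+a'a),\qquad\ip{Ua}{Ua'}=\tau(aa').
\]
Therefore $US_j$ and $UM_wS_j$ are triple polynomials in $U$ and $Y$. It follows that $\widehat D=P(U,Y)$, where each component of $P$ is a fixed linear combination of inner products of triple polynomials.

\smallskip
\emph{Step 4: replacing $U$ by a polynomial in $V$.} Let $\eta>0$. Since $c\ge1$, the Marchenko--Pastur law $\nu_c$, which is the limit of $\mu_V$, has no atom at $0$. By approximating $(x+\eta')^{-1/2}$ for small $\eta'$, we find a polynomial $q$ such that
\[
q\ge0\ \text{ and }\ xq(x)^2\le4\ \text{ on }[0,R^2],\qquad\int\big(xq(x)^2-1\big)^2\nu_c(dx)<\eta .
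\]
Put $\widetilde U=Vq(V^*V)$. This is a triple polynomial, because $[V,V,V(V^*V)^j]=6V(V^*V)^{j+1}$. Let $e(V)=\tau((\widetilde U^*\widetilde U-I)^2)$. If $\|V\|\le R$, then $\|\widetilde U\|\le2$ and $|\widetilde U-U|^2\le e(V)$. We can thus fix $\eta$ so small that
\[
\big|G_2(P(\widetilde U,Y))-G_2(P(U,Y))\big|\le\varepsilon
\]
whenever $e(V)\le2\eta$ and $V,Y_1,\dots,Y_{m+k}$ all have norm at most $R$.

Let $\varphi\ge0$ be continuous, equal to $0$ on $[0,\eta]$ and to $2\sup|G_2|$ on $[2\eta,\infty)$. Set
\[
G_3=G_2(P(\widetilde U,Y))+\varphi(e(V)).
\]
Under the norm bounds we always have $G_3\ge G_2(\widehat D)-\varepsilon$. We also have $G_3\le G_2(\widehat D)+\varepsilon$ when $e(V)\le\eta$. The event $\{\|V\|\le R,\ e(V)\le\eta\}$ is independent of $(U,Y)$, and its probability tends to one. Hence (\ref{step2}) may be replaced by
\[
\E\Big[\one_{\{\|V\|\le R,\ \|Y_j\|\le R,\ j\le m+k\}}\,e^{-n^2G_3}\Big].
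\]

Finally, write this expectation as an integral, include the Gaussian density in the exponent, and divide all the variables by $R$. Up to a convergent sequence, its normalized logarithm is $\cZ_n(\cE)$ for a function $\cE$ as in Lemma \ref{triple}. It is therefore spectral. Since $\varepsilon$ was arbitrary, so is $\Gamma_n(G)$.
\end{proof}

\subsection{The large deviation principle and its computability.}

\begin{proof}[Proof of Theorem \ref{cons}(i)]
Suppose that $\mu^{(n)}$ satisfies a large deviation principle. By Varadhan's lemma, $F_n(\Psi)$ converges for every $\Psi$. By Theorem \ref{main}, $\Gamma_n(G)$ then converges for every continuous $G$. Since $\mathcal K_m$ is compact, Bryc's theorem \cite[Theorem 4.4.2]{DZ} gives the principle for $\bL^{(n)}$.

For the converse, we first check that $\mu^{(n)}$ is exponentially tight. Let $Y_t=N(t)/\sqrt n$. The Hoffman--Wielandt inequality for singular values gives
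\[
|\ip{\mu_t^{(n)}-\mu_s^{(n)}}f|\le|Y_t-Y_s|\,(|Y_t|+|Y_s|)
\]
for $1$-Lipschitz $f$, and we have $\ip{\mu_t^{(n)}}x=|Y_t|^2$. On a bounded interval, the squared $H/2$-H\"older norm of $t\mapsto Y_t$ is at most $n^{-2}$ times the sum of the squared H\"older norms of the $pn$ entries of $N$. These are independent, and have an exponential moment by Fernique's theorem. Chebyshev's inequality and the Arzel\`a--Ascoli theorem give exponential tightness. The spectral functionals form a well-separating class. By \cite[Theorem 4.4.10]{DZ}, it remains to prove that each $F_n(\Psi)$ converges.

The matrices $Y_t$ that occur in $\Psi$ are fixed linear combinations of independent matrices $B_1,\dots,B_k$ with law $\P_1$. We realize these as corners of GOE matrices. Let $S_0,\dots,S_k$ be independent GOE matrices of size $d=n+p$, and let $\Pi$ be the spectral projection of $S_0$ for its $n$ largest eigenvalues. In an eigenbasis of $S_0$, the matrices
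\[
B_j=\sqrt{d/n}\,(I-\Pi)S_j\Pi,\qquad1\le j\le k,
\]
have the required joint law and are independent of $S_0$. For a linear combination $Y$ of them, viewed as a $d\times d$ matrix,
\[
\ip{\mu_Y}f=f(0)+\frac dn\,\tau\big(f(Y^*Y)-f(0)I\big).
\]

In these formulas, replace $d/n$ by $1+c$, $\Pi$ by $g(S_0)$, and $S_j$ by $h(S_j)$. Here $g$ and $h$ are continuous with compact support, and $h(x)=x$ on $[-R,R]$. The function $g$ agrees with $\one_{[a,3]}$ outside a closed set of semicircular measure at most $\delta$, where $[a,2]$ has semicircular measure $1/(1+c)$. This turns $\Psi$ into a quantity $\widetilde\Psi$. By Weierstrass' theorem, $\widetilde\Psi$ is a uniform limit of polynomials in the coordinates of $\bL^{(d)}$, so it is a continuous function of $\bL^{(d)}$.

Choose $b$ by (F2) so that the event $\{\max_{j\geq1}\tau(S_j^2)>b\}$ is negligible. Suppose that this event fails, and that the spectral measure of $S_0$ lies in a sufficiently small neighbourhood $\mathcal O$ of the semicircle law. Then the replacements of $\Pi$ and $S_j$ are perturbations of rank $O(\delta+b/R^2)d$. By (F3), $|\widetilde\Psi-\Psi|\le\varepsilon$ for suitable $\delta$ and $R$.

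Let $G$ be the sum of $\widetilde\Psi$ and a continuous nonnegative function of the spectral measure of $S_0$, which vanishes near the semicircle law and equals $2\sup|\psi|$ outside $\mathcal O$. As in Step 4 above, Wigner's theorem and the independence of $S_0$ and $B$ give
\[
\Big|F_n(\Psi)-\frac1{n^2}\log\E\big[e^{-n^2G(\bL^{(d)})}\big]\Big|\le2\varepsilon .
\]
The second term converges, by the assumed principle and because $d/n\to1+c$. Hence $F_n(\Psi)$ converges.
\end{proof}

For part (ii), let $\mathcal X,\mathcal A$ be finite sets and let $\mathcal F\subset(\mathcal X\times\mathcal A)^2$. A \emph{strategy} is a family of orthogonal projections $(P_v)_{v\in\mathcal X\times\mathcal A}$ on a finite-dimensional complex space, with $\sum_aP_{(x,a)}=I$ for each $x$. Its \emph{loss} is $\sum_{(v,v')\in\mathcal F}\tau(P_vP_{v'})$.

We use the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP} in its form for synchronous games (see also \cite{MSSV}). It provides an algorithm that turns a Turing machine into a triple $(\mathcal X,\mathcal A,\mathcal F)$ with the following property: the infimum of the loss is $0$ if the machine halts, and is at least $1/2$ otherwise.

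\begin{proof}[Proof of Theorem \ref{cons}(ii)]
We first note that Theorem \ref{main} is effective when $H$, $c$, $\varepsilon$ and the coefficients of the polynomial $G$ are rational. Proposition \ref{univ} is used only in Lemma \ref{quad}, to find $T,T_0,\Lambda,D$ satisfying strict inequalities. The entries of $Q_T$ are algebraic numbers, so rational solutions can be found by exhaustive search.

Every other parameter is chosen from an estimate with computable constants, or by polynomial approximation of an explicit function on a compact set. The convergent sequences that we discarded have limits of the form $c\log x$ with $x$ computable. The value of $n$ from which the estimates hold is never needed. A last uniform approximation makes $\Psi$ rational. An algorithm as in (ii) would therefore produce, from $G$, a number within distance $2$ of $[\liminf_n\Gamma_n(G),\limsup_n\Gamma_n(G)]$.

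Given a Turing machine, take one GOE matrix $S_v$ for each $v\in\mathcal X\times\mathcal A$. Put $A_v=2S_v(I+S_v^2)^{-1}=\operatorname{Im}u_v$, and
\[
G=\sum_v|A_v^2-A_v|^2+\sum_x\Big|\sum_aA_{(x,a)}-I\Big|^2+\sum_{(v,v')\in\mathcal F}|A_vA_{v'}|^2 .
\]
This is a rational polynomial in the real and imaginary parts of the coordinates of $\bL^{(n)}$. If the $S_v$ form a strategy, then $A_v=S_v$ and $G$ is its loss.

Suppose that the machine does not halt. Self-adjoint contractions for which the first two sums are small are close in $|\cdot|$ to a strategy, uniformly in the dimension \cite[Lemma 3.5]{KPS}. Hence $G\ge\delta_0$ for some $\delta_0>0$, for all matrices of all sizes. So $\Gamma_n(\beta G)\le-\beta\delta_0$ for every $\beta>0$.

Suppose that the machine halts, and let $\beta\ge2$ be an integer. Take a strategy with loss at most $1/\beta$. Make it real by doubling the dimension, repeat it along the diagonal, and pad it with zeros. For large $n$, this gives real $n\times n$ projections $P_v$ at which $G\le2/\beta$. Scaling and translating the GOE density, which is proportional to $e^{-n^2\tau(S^2)/4}$, we obtain
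\[
\P\big(\|S_v-P_v\|\le3/\beta\big)\ge\tfrac12\,\beta^{-n(n+1)/2}e^{-4n^2}.
\]
Since $G$ is Lipschitz, $\liminf_n\Gamma_n(\beta G)\ge-c_4\log\beta$, where $c_4$ is computable from $(\mathcal X,\mathcal A,\mathcal F)$.

Thus the machine fails to halt if and only if, for some integer $\beta\geq2$, the number produced from $\beta G$ is less than $-c_4\log\beta-2$. The non-halting machines would be recursively enumerable, which is impossible.
\end{proof}

\begin{remark}
The equivalent conditions in Theorem \ref{cons}(i) also imply the large deviation principle for the law of independent GUE matrices, which is the form in which the question is usually posed. Take $p=n$ in the corner construction, and add one more GOE matrix, whose corner has polar part $U$. The matrices $g_j=U^*B_j$ have independent real Gaussian entries, and $\frac12((1+i)g_j+(1-i)g_j^*)$ are independent GUE matrices. When the singular values of the additional corner are typical, $U$ differs from a continuous function of that corner by a matrix of small rank. The rest of the argument is unchanged, once atypical singular values are penalized in the same way as for $S_0$.
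\end{remark}

\end{document}
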